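# THE GROUP Γ(2), COMPOSITE FERMION FAMILIES AND DIRECT QUANTUM HALL TRANSITIONS

Claude

*Autonomous unpublished manuscript*

**Abstract:**
We classify the composite fermion families of Abelian Chern–Simons theory that contain infinitely many hierarchy states. They are exactly the sequences $G(x+n)$, with $G\in\Gamma(2)$ and $x$ a fraction of odd denominator. The families that Georgelin and Wallet obtained from the cusps of $\Gamma(2)$ are those with integer $x$. For any two states $p/q$ and $p'/q'$ of minimal topological order, we then compute the least number of matter fields in an Abelian Chern–Simons theory joining them. One field suffices if and only if $|p'q-pq'|$ is an odd square and the chiral central charge jumps by the sign of $p'q-pq'$. In general the number exceeds the size of the jump in central charge by at most four.

## I) Introduction

The odd denominator Hall plateaus are organized by the hierarchy of Haldane and Halperin [1] and by Jain's composite fermions [2]. Landau level addition and flux attachment act on them as modular transformations [3]. Georgelin and Wallet [4] showed that the elements of $\Gamma(2)$ sending the cusp $i\infty$ to an even denominator fraction send the two other cusps onto a Jain family. They also conjectured direct transitions from the insulator to $2/3$, $2/5$, $2/7$ and $2/9$. Their construction does not decide whether other families exist, or which transitions a field theory can describe.

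Dolan [5] later derived the selection rule $|p'q-pq'|=1$, assuming a modular invariant flow in the plane of conductivities. Transitions have also been described by Chern–Simons theories with matter [6], including theories with several Dirac cones inside a Jain sequence [7]. Lan and Wen [8] computed the effect of one hierarchy step on a general topological order. Most recently, Cheng and Seiberg [9] gave the general field theory for the proliferation of one Abelian anyon, and showed that it can lead out of the Jain series. These field theories start from a choice of critical particles and compute the adjacent phases.

Here we solve the inverse problem, for any number of fields and for all odd denominator states with the minimal topological order of [10]. We also give the complete list of families of hierarchy states. The results concern the massive phases of the theories. They do not say whether a transition is continuous, or whether a given sample realizes it.

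## II) Γ(2), the Hall families and the transitions

### IIa – Basic properties and results

**States.** A *datum* $(K,t)$ consists of a nonsingular symmetric integer matrix $K$ and an integer vector $t$ with $t_i\equiv K_{ii}\pmod 2$. It defines the Lagrangian $-\frac1{4\pi}\alpha^TK\,d\alpha+\frac1{2\pi}A\,t^Td\alpha$ [11]. Its Hall number, chiral central charge and anyon content are

$$\nu=t^TK^{-1}t,\qquad c=\operatorname{sign}K,\qquad \mathcal A=\mathbb Z^n/K\mathbb Z^n,\qquad \theta(y)=\tfrac12(y-t)^TK^{-1}y \bmod 1, \tag{1}$$

where $\operatorname{sign}$ denotes the signature. As usual [12], data with the same invariants (1) describe the same *state*. The empty matrix describes the insulator.

Write $\nu=p/q$ in lowest terms with $q>0$. Then $q$ divides $\det K$, and the state is *minimal* if $|\det K|=q$. In that case $t$ generates $\mathcal A$ and $\theta(jt)=\nu j(j-1)/2$, so the pair $(\nu,c)$ determines the state. Moreover $q$ is odd: the integer vector $v=qK^{-1}t$ gives $pq=v^TKv\equiv t^Tv=p\pmod 2$.

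We often eliminate a block. Let $K'=\begin{pmatrix}K&B\\B^T&C\end{pmatrix}$ and $t'=(t,u)$, and put $M=C-B^TK^{-1}B$ and $\tau=u-B^TK^{-1}t$. Then

$$\det K'=\det K\det M,\qquad c'=c+\operatorname{sign}M,\qquad \nu'=\nu+\tau^TM^{-1}\tau. \tag{2}$$

If $K$ is unimodular, $(M,\tau)$ is a datum with the same $(\mathcal A,\theta)$ as $(K',t')$.

**Transitions.** Couple matter fields to the combinations $e_jA-\ell_j\cdot\alpha$, with integer charges. Each field is a Dirac fermion ($e_j$ odd) or a complex scalar ($e_j$ even), and has two massive regimes. In the first it drops out, which for a fermion is a choice of counterterm. In the second, $t$ acquires an entry $e_j$, and $K$ is bordered by $\ell_j$ with a diagonal entry $1$ (filled band) or $0$ (Higgs phase).

The phases of the theory are therefore matrices $K_S$, labelled by the set $S$ of fields in the second regime. The theory *joins* two states if both occur among its nonsingular $K_S$. Let $N(X,X')$ be the least number of matter fields in a theory joining $X$ and $X'$.

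**Lemma 1.** *$N(X,X')$ is the least $N$ such that deleting $N$ rows and the matching columns from some datum of $X'$ gives a datum of $X$.*

*Proof.* Add a row whose only nonzero entry is a $1$ in column $j$, with $t$-entry $0$. This creates a unimodular block $\begin{pmatrix}K_{jj}&1\\1&0\end{pmatrix}$. By (2), eliminating the block just deletes row and column $j$.

If $K_S$ and $K_{S'}$ describe $X$ and $X'$, apply this to $K_{S\cup S'}$ for each $j\in S\setminus S'$. The result describes $X'$ and has $|S\triangle S'|$ more rows than its submatrix $K_S$. Conversely, any row can be deleted by the Higgs phase of one scalar. ∎

**The modular action.** The maps $T(z)=z+1$ and $\Sigma(z)=z/(2z+1)$ generate $\Gamma_0(2)=\Gamma(2)\cup\Gamma(2)T$. They have known lifts to field theories [13]. The move $T^{\pm1}$ adds a block $(\pm1)$ with $t$-entry $1$. The move $\Sigma^{\pm1}$ is

$$K\to\begin{pmatrix}K&t&0\\t^T&0&1\\0&1&\pm2\end{pmatrix},\qquad t\to(t,0,0),\qquad \ell_j\to(\ell_j,e_j,0). \tag{3}$$

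Each move acts in the same way on all phases of a theory and keeps the number of matter fields.

Eliminating the last block in (3) gives $(K\pm2tt^T,t)$. Thus $\nu\to\Sigma^{\pm1}\nu$ and $|\det K|\to|(1\pm2\nu)\det K|$, so minimal states stay minimal. The number $c-\operatorname{sgn}\nu$ is the signature of $K$ on the kernel of $t$, so $\Sigma$ preserves it.

For $q$ odd, define $c_0(0)=0$, $c_0(-\nu)=-c_0(\nu)$ and

$$c_0(p/q)=\sum_{j=0}^{p-1}(-1)^{\lfloor jq/p\rfloor}\qquad(p>0). \tag{4}$$

Apart from its first term, this is a classical Hardy–Berndt sum [14]. We write $(x|y)$ for the Jacobi symbol.

**Lemma 2.** *The minimal states are the pairs $(\nu,c_0(\nu)+8k)$, with $\nu$ of odd denominator and $k\in\mathbb Z$. The moves act by $(\nu,k)\to(G\nu,k)$. Modulo 8,*

$$c\equiv p+2-2(q|p)\quad(p>0\text{ odd}),\qquad c\equiv q(p-1)+3-2(p|q)\quad(\text{all }p). \tag{5a;b}$$

*Proof.* Grouping the terms of (4) by the value $i$ of the floor gives

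$$c_0(\nu)=\sum_{i=0}^{q-1}(-1)^i\big(\lceil(i+1)\nu\rceil-\lceil i\nu\rceil\big).$$

The substitution $i\to q-1-i$ shows that this expression is odd in $\nu$, so it holds for both signs. Hence $c_0(\nu+1)=c_0(\nu)+1$. Also, $c_0(\nu)-\operatorname{sgn}\nu=\sum_{0<j<|p|}(-1)^{\lfloor j/\nu\rfloor}$ is unchanged when $1/\nu$ increases by 2. So both moves preserve $c-c_0(\nu)$.

Every odd denominator fraction is the image of $0$ under a matrix of $\Gamma_0(2)$,

$$G=\begin{pmatrix}a&p\\b&q\end{pmatrix},\qquad aq-bp=1,\quad b\text{ even}. \tag{6}$$

A minimal state at $\nu=0$ has $K$ unimodular, and van der Blij's lemma ($c\equiv\nu\bmod 8$ for unimodular $K$ [15]) gives $8\mid c$. Sums of copies of $\pm E_8$ with $t=0$ realize every such $c$.

For $p$ odd, the terms $j$ and $p-j$ of (4) are equal. Eisenstein's formula $(q|p)=(-1)^{\sum_{0<j<p/2}\lfloor jq/p\rfloor}$ then gives (5a), and quadratic reciprocity turns it into (5b). Both sides of (5b) increase by 1 modulo 8 under $T$, which extends it to all $p$. ∎

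The states with $k=0$ form the orbit of the insulator. These are the *hierarchy states* of [1,2], one for each odd denominator fraction.

**Families.** Let one fermion $(\ell,e)$ fill $n$ Landau levels. This borders $K$ by $|n|$ mutually uncoupled rows $\ell$, each with diagonal entry $\operatorname{sgn}n$ and $t$-entry $e$. We call the resulting sequence, indexed by $n\in\mathbb Z$, a *family*. Eliminating these rows gives $(K-n\ell\ell^T,\,t-ne\ell)$ and adds $ne^2$ to $\nu$ and $n$ to $c$. Consequently, shifting $n$ gives a family again. The moves also send families to families.

**Theorem 1.** *The following properties of a family are equivalent.*

1. *Infinitely many of its members are hierarchy states.*
2. *All its members are hierarchy states.*
3. *Its members are the hierarchy states $\nu_n=G(x+n)$, for some $G\in\Gamma(2)$ and some fraction $x$ of odd denominator.*

*Every such pair $(G,x)$ occurs. The limit $\lambda=G(\infty)$ has even denominator, with $\infty=1/0$ allowed. The families around a given $\lambda$ are labelled by $x$ modulo 1, and each hierarchy state belongs to exactly one of them.*

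For minimal states $X=(p/q,c)$ and $X'=(p'/q',c')$, and with $a,b$ as in (6), put

$$D=p'q-pq',\qquad s=c'-c-\operatorname{sgn}D,\qquad F=aq'-bp'. \tag{7}$$

The odd integer $F$ is defined modulo $2D$. Let $d(X,X')$ be the least number of successive one-field transitions leading from $X$ to $X'$ through minimal states.

**Theorem 2.** *Let $X\ne X'$ be minimal states.*

*(a) One field joins them if and only if $|D|$ is an odd square and $s=0$. It can be taken to be a Dirac fermion.*

*(b) If $D\neq0$ and $|s|\ge2$, then $N=d=|s|+1$.*

*(c) If $s=0$ and $|D|$ is not a square, then $N=d=3$.*

*(d) If $|s|=1$, put $\epsilon=s\operatorname{sgn}D$. Then $N=2$ when*

$$(-\epsilon F\,|\,r)=1\quad\text{for every odd prime } r \text{ dividing } D \text{ to an odd power}, \tag{8}$$

*and $N=4$ otherwise. One has $d=N$, except that $d=4$ whenever $8\mid D$ and $-\epsilon F\equiv5\pmod 8$.*

*(e) If $D=0$, then $N=|c'-c|$ and $d=N+2$.*

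*When $d\ne2$, there is a shortest chain in which all steps but at most one have determinant $\pm1$. If $X$ and $X'$ are hierarchy states, this chain contains only hierarchy states.*

The law in (b) extends to non-minimal states, including those of even denominator.

**Theorem 3.** *Let $X,X'$ be any Abelian states with $\nu\ne\nu'$. Put $s=c'-c-\operatorname{sgn}(\nu'-\nu)$, and suppose that $\mathcal A\oplus\mathcal A'$ has $\gamma$ generators. Then*

$$|s|+1\le N\le\max(|s|+1,\ \gamma+4),$$

*and $N=|s|+1$ whenever $|s|\ge\gamma+2$.*

### IIb – The construction of the families

We prove Theorem 1. Start from the hierarchy state $x$ and a fermion with $\ell=0$, $e=1$. This gives the family $x+n$, and applying the moves gives $G(x+n)$ for any $G\in\Gamma_0(2)$. Replacing $(G,x)$ by $(GT^{-1},x+1)$ if necessary, we can take $G\in\Gamma(2)$. The implications 3 ⇒ 2 ⇒ 1 are clear.

Assume property 1. After shifting $n$ and applying moves, the member $n=0$ is the insulator. Then $K$ is unimodular, so $h=\ell^TK^{-1}\ell$ and $Q=e-\ell^TK^{-1}t$ are integers. By (2), member $n$ has determinant $\pm(1-nh)$ and

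$$\nu_n=\frac{nQ^2}{1-nh},\qquad c_n=n-\operatorname{sgn}n+\operatorname{sgn}n\,\operatorname{sgn}(1-nh). \tag{9}$$

A fixed element $G$ changes $c$ by a bounded amount. Along the hierarchy members we therefore have

$$c_0(G^{-1}\nu_n)=n+O(1). \tag{10}$$

This excludes $Q=0$. Write $(Q^2,-h)=g\,(a,b)$ with $a,g>0$ and $a,b$ coprime. The numerator and denominator in (9) then form the vector $(0,1)+ng\,(a,b)$.

If $b$ is odd, choose $G\in\Gamma_0(2)$ with second column $(a,b)$. The numerator of $G^{-1}\nu_n$ then divides $a$. By (4), $|c_0(G^{-1}\nu_n)|\le a$, contradicting (10).

So $b$ is even, and we can choose $G=\begin{pmatrix}a&\beta\\b&\delta\end{pmatrix}\in\Gamma_0(2)$. Now $G^{-1}\nu_n=(ng-\beta)/a$. The function $c_0(y)-y$ has period 1, so it is bounded on $\frac1a\mathbb Z$. Thus (10) forces $g=a$, and $\nu_n=G(x+n)$ with $x=-\beta/a$.

The family of hierarchy states $G(x+n)$ constructed above also passes through the insulator at $n=0$, so it obeys (9). Its Hall numbers determine $Q^2$ and $h$, which are therefore the same as ours. The two families have equal determinants and central charges, so they coincide. This proves property 3.

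Finally, $\lambda$ determines $G\in\Gamma(2)$ up to sign and right multiplication by powers of $T^2$. A hierarchy state $\nu$ then lies in exactly the family with $x\equiv G^{-1}\nu\pmod 1$. ∎

If $x$ has denominator $m$, consecutive members have $|D|=m^2$. The two rows in each table of [4] are $G(2n)$ and $G(2n+1)$, which is the case $m=1$. Table 1 shows the families with $m=1$ and $m=3$ around $\lambda=1/2$.

### IIc – The selection rule

We prove Theorem 2.

**Reduction to the insulator.** The moves preserve $N$ and $d$, and so does adding $\pm E_8$. They also preserve $s$. For $T$ this is immediate. For $\Sigma$, write

$$s=(c'-\operatorname{sgn}\nu')-(c-\operatorname{sgn}\nu)+\big[\operatorname{sgn}\nu'-\operatorname{sgn}\nu-\operatorname{sgn}(\nu'-\nu)\big].$$

The bracket is the cyclic orientation of the points $0,\nu',\nu$ on the projective line, and $\Sigma$ preserves this orientation and fixes $0$.

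Choose (6) so that $F>0$. Applying $G^{-1}$ and adding copies of $\pm E_8$ brings the pair to

$$X=\text{insulator},\qquad X'=(D/F,\ c'-c). \tag{11}$$

It also follows that $N\le d$. Given theories joining $X$ to $Y$ and $Y$ to $Z$, move $Y$ to the insulator and take their direct sum. This joins $X$ to $Z$, so $N$ satisfies the triangle inequality.

**Lower bounds.** By Lemma 1 and (2), the $N\times N$ matrix $M$ has signature $c'-c$. If $D\ne0$, the vector $M^{-1}\tau$ has norm $\nu'-\nu\neq0$. Its orthogonal complement has dimension $N-1$ and signature $s$. Hence

$$N\ge|s|+1,\qquad N\equiv s+1\pmod2. \tag{12}$$

In the form (11), $(M,\tau)$ is itself a datum of $X'$.

**One field.** If $N=1$, then $M=(\pm F)$ and $\tau$ is odd. So $D=\pm\tau^2$ and $s=0$.

Conversely, suppose $|D|=m^2$ is odd and $s=0$. Take

$$K=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad t=0,\qquad \ell=(1,h/2),\qquad e=m,\qquad h=1-F\operatorname{sgn}D. \tag{13}$$

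By (9), the two phases of this Dirac fermion are the states (11). This proves (a).

If $D=1$, the matrix $\begin{pmatrix}p'-p&p\\q'-q&q\end{pmatrix}\in\Gamma_0(2)$ sends $0,1$ to $\nu,\nu'$. So for $|D|=1$, the condition $s=0$ is equivalent to $k=k'$. We call such a transition a *Farey step*.

From any minimal state there are Farey steps changing $c$ by either sign $\sigma$. It suffices to solve $p_1q-pq_1=\sigma$ with $q_1$ odd and positive. Taking $q_1$ large makes $p_1/q_1$ as close to $p/q$ as we wish.

Suppose now that $D\ne0$. The reflection $K\to-K$ lets us assume $D>0$ in (11), and it replaces $s$ by $s\operatorname{sgn}D$. We rename $X'=(p/q,\,1+s)$, with $p>0$. By (5b), $p$ is odd exactly when $s$ is even.

**Three steps suffice when $s\in\{0,\pm2\}$.** Choose signs with $\sigma_1+\sigma_2=-s$, and put $\eta=-\sigma_1\sigma_2$. By (5a), $p\equiv1+s\pmod4$, so $\eta p\equiv1\pmod4$. Also by (5a), $(q|p)=1$ exactly when $p\equiv1+s\pmod8$.

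For $s=0,2,-2$, the symbol $(2\sigma_1|p)$ equals $1$ exactly when $p\equiv1,3,7\pmod 8$ respectively. In all three cases, therefore,

$$(2\sigma_1q\,|\,p)=1. \tag{14}$$

By Dirichlet's theorem there is an odd prime $r\nmid p$ with $2rq\equiv\sigma_1\pmod p$. Reciprocity and (14) give $(\eta p|r)=(r|p)=1$. Hence there are arbitrarily large odd $m$ with $m^2=\eta p+4rn$ for an integer $n$. Put

$$q_1=(2rq-\sigma_1)/p,\qquad q_2=\eta q+2nq_1.$$

Both numbers are odd, and positive for large $m$. They satisfy

$$2rq-pq_1=\sigma_1,\qquad m^2q_1-2rq_2=\sigma_2.$$

Two Farey steps thus lead from $X'$ through $2r/q_1$ to the state $(m^2/q_2,\,1)$. By (a), this state is one step from the insulator.

If $|s|>2$, first make $|s|-2$ Farey steps that lower $|s|$ and keep $\nu>0$. This gives $d\le|s|+1$. Together with (12) and (a), it proves (b) and (c). If $|s|=1$, one Farey step leads to $s=0$, so $d\le4$.

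**The case $|s|=1$.** By (12) and (a), each of $N$ and $d$ is 2 or 4. Condition (8) now concerns $(-sq|r)$.

If $N=2$, then $\det M=sq$ and $\tau^T\operatorname{adj}(M)\,\tau=sp$. When $(-sq|r)=-1$, the binary form $\operatorname{adj}M$ has no nontrivial zero modulo $r$. Its nonzero values then contain $r$ to an even power. So (8) is necessary.

Assume (8), and write $p=2^vm^2w$ with $m,w$ odd and $w$ squarefree. Then $v\ge1$, and (5b) reads

$$q+s\equiv pq+2-2(p|q)\pmod8. \tag{15}$$

If $v=1$, this gives $q+s\equiv2\pmod4$. If $v\ge2$, it gives $-sq\equiv1\pmod4$, so that $(w|q)=(-sq|w)=1$. It follows that $q+s\equiv4\pmod 8$ when $v=2$, and $q+s\equiv0\pmod 8$ when $v\ge4$ is even.

Set aside the case $v\ge3$, $q+s\equiv4\pmod8$, which is the exception in (d). In all other cases some odd $y$ makes $2^v$ the exact power of 2 in $qy^2+s$. For $v\le2$ any odd $y$ works. For $v\ge3$ we use that every integer congruent to 1 modulo 8 is a square modulo $2^{v+1}$.

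By (8) and the Chinese remainder theorem, we can take $y$ large and also require that:

- each prime factor of $w$ divides $qy^2+s$ exactly once;
- each prime factor of $m$ not dividing $w$ divides $y$.

Then $q_1=(qy^2+s)/(2^vw)$ is odd, positive and prime to $my$. The datum $K=(q_1)$, $t=my$ describes a minimal state one step from the insulator. Since $pq_1-m^2y^2q=sm^2$, this state is also one step from $X'$. Hence $N=d=2$.

In the exceptional case, a chain of length two would give $pq_1=\sigma_1m_1^2q+\sigma_2m_2^2$, with $m_1,m_2$ odd and $\sigma_1\sigma_2=s$. Modulo 8 this forces $q+s\equiv0$, so $d=4$. Here $v$ is odd. Choose an odd $z$ with $z^2\equiv-sq\pmod w$, and take

$$K=\begin{pmatrix}(q+sz^2)/(2w)&z\\z&2sw\end{pmatrix},\qquad t=\big(2^{(v-1)/2}m,\ 0\big).$$

The diagonal of $K$ and the vector $t$ are even. This datum has determinant $sq$, signature $1+s$ and Hall number $p/q$. By Lemma 1, $N=2$, which completes (d).

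**The case $D=0$.** Now $X'=(0,8k)$ with $k\ne0$. The signature of $M$ gives $N\ge8|k|$, and $|k|$ copies of $\pm E_8$ attain this bound. By (a), every neighbour of $X'$ has $\nu\ne0$ and $s=8k$ relative to the insulator. Then (b) gives $d=8|k|+2$, and the first step from $X'$ can be a Farey step.

For $d\ne2$, every step of our chains is a Farey step, except possibly the one ending at $X$. Farey steps preserve $k$, which proves the last assertion of Theorem 2. ∎

### IId – Arbitrary Abelian states

We prove Theorem 3. The argument for (12) did not use minimality, so only the upper bound remains.

View a datum as an integral lattice $\Lambda$ with a vector $t\in\Lambda^*$. Then $\mathcal A=\Lambda^*/\Lambda$ and $\theta(y)=(y\cdot y-t\cdot y)/2$. The finite index overlattices that are data for the same $t$ correspond to the subgroups $H\subset\mathcal A$ on which $\theta$ vanishes. Such an overlattice has the same $\nu$ and $c$, and its anyon group is $H^\perp/H$.

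Let $\bar\Lambda$ be $\Lambda$ with its form negated, and put $L=\Lambda'\oplus\bar\Lambda$ with the vector $\tau=(t',t)$. Then $\tau\cdot\tau=\nu'-\nu\ne0$. Let $C=L\cap\mathbb Q\tau$ and $U=L\cap\tau^\perp$. The lattice $U$ is even and has signature $s$.

The orthogonal projection $\pi$ maps $L^*$ onto $U^*$. So $U^*/\pi(L)$ is a quotient of $L^*/L$, while $\pi(L)/U$ is cyclic. Hence $U^*/U$ has at most $\gamma+1$ generators.

We use Nikulin's existence theorem [16, Cor. 1.10.2], which was applied to Hall edges in [12]. It states that an even lattice with a prescribed discriminant form and indices of inertia $n_\pm\ge0$ exists under two conditions. The difference $n_+-n_-$ must equal the signature of that form modulo 8, and $n_++n_-$ must exceed the least number of generators of its group.

Let $R$ be the least integer with $R\ge\max(|s|,\gamma+2)$ and $R\equiv s\pmod2$. The theorem gives an even lattice $U_1$ of rank $R$ with the same signature and discriminant form as $U$. Extend $C\oplus U_1$ by the subgroup that extends $C\oplus U$ to $L$. This gives a datum $L_1$ of rank $R+1$ with the same invariants as $L$.

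Finally, extend $\Lambda\oplus L_1$ by the diagonal subgroup of $\mathcal A\oplus\bar{\mathcal A}$. The result has the invariants of $X'$. The diagonal meets the factor $\mathcal A$ trivially, so $\Lambda$ is a primitive sublattice, of corank $R+1$. Lemma 1 gives $N\le R+1$, which proves Theorem 3. ∎

## III) Discussion and conclusion

Modular form and even denominators were the starting point of [4]. By Theorem 1, both are forced once a composite fermion family contains infinitely many hierarchy states. The families of [4] are exactly those whose consecutive members obey Dolan's rule. The others are fractional Hall sequences of composite fermions, and they include the observed fractions $4/11$ and $5/13$ [17]. Such sequences were known; the new statement is that the list is complete.

Theorem 2 decides the conjecture of [4] within Abelian Chern–Simons theory. Each transition from the insulator to $2/3$, $2/5$, $2/7$ or $2/9$ needs exactly two matter fields. Table 2 gives further examples. By Lemma 1, $N(\text{insulator},X)$ is also the least size of a $K$-matrix for $X$. We therefore obtain the least number of edge modes of every hierarchy state. The reduction of the $9/5$ edge to one mode, found in [18], is a special case.

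The formula for the jump of $\nu$ in terms of the charge and statistics of the critical particle goes back to [3]. By (2), a one-field transition with $|D|=m^2$ is driven by a particle of charge $\pm m/q$ in the state $p/q$. Dolan's rule is thus the case of elementary charge. The additional transitions do not contradict [5], because they cannot be drawn in the same half plane: the arc from $0$ to $9/11$ crosses the arc from $2/3$ to $1$. Some of them lie outside all the families of Theorem 1. For example, $0$ and $25/27$ are joined by one fermion, whereas the neighbours of $0$ in a family with $m=5$ have denominator $\pm1$ modulo 10.

These transitions change distances in the phase diagram. The Farey steps between hierarchy states form a tree, since a non-integer fraction has exactly one Farey neighbour of smaller odd denominator. Steps of alternating sign and increasing denominator reach states arbitrarily far from the insulator in this tree, all with $|c|\le1$. Theorem 2 places each of them within four transitions of the insulator.

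For non-minimal states with $|s|<\gamma+2$, Theorem 3 gives only bounds. Critical theories with non-Abelian gauge fields [19] lie outside our definition of $N$, and their selection rules remain to be determined.

## REFERENCES

[1] F. D. M. Haldane, Phys. Rev. Lett. 51 (1983) 605; B. I. Halperin, Phys. Rev. Lett. 52 (1984) 1583.

[2] J. K. Jain, Phys. Rev. Lett. 63 (1989) 199.

[3] D.-H. Lee, S. Kivelson and S.-C. Zhang, Phys. Rev. Lett. 68 (1992) 2386; S. Kivelson, D.-H. Lee and S.-C. Zhang, Phys. Rev. B46 (1992) 2223; C. A. Lütken and G. G. Ross, Phys. Rev. B48 (1993) 2500.

[4] Y. Georgelin and J.-C. Wallet, Phys. Lett. A224 (1997) 303, cond-mat/9605030. See also Y. Georgelin, T. Masson and J.-C. Wallet, cond-mat/9701219 and cond-mat/9906193.

[5] B. P. Dolan, *Duality and the modular group in the quantum Hall effect*, cond-mat/9805171.

[6] X.-G. Wen and Y.-S. Wu, Phys. Rev. Lett. 70 (1993) 1501; W. Chen, M. P. A. Fisher and Y.-S. Wu, Phys. Rev. B48 (1993) 13749; X.-G. Wen, cond-mat/9908394.

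[7] J. Y. Lee, C. Wang, M. P. Zaletel, A. Vishwanath and Y.-C. He, Phys. Rev. X8 (2018) 031015.

[8] T. Lan and X.-G. Wen, arXiv:1701.07820.

[9] M. Cheng and N. Seiberg, *Proliferation transitions from a topological phase in 2+1 dimensions*, arXiv:2603.00245.

[10] M. Cheng, S. Musser, A. Raz, N. Seiberg and T. Senthil, *Ordering the topological order in the fractional quantum Hall effect*, arXiv:2505.14767.

[11] N. Read, Phys. Rev. Lett. 65 (1990) 1502; X.-G. Wen and A. Zee, Phys. Rev. B46 (1992) 2290.

[12] D. Belov and G. W. Moore, hep-th/0505235; J. Cano et al., Phys. Rev. B89 (2014) 115116.

[13] J. Fröhlich, U. M. Studer and E. Thiran, cond-mat/9503113; E. Witten, hep-th/0307041.

[14] B. C. Berndt, J. Reine Angew. Math. 303/304 (1978) 332.

[15] J. Milnor and D. Husemoller, *Symmetric Bilinear Forms*, Springer (1973), ch. II, §5.

[16] V. V. Nikulin, Math. USSR Izv. 14 (1980) 103.

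[17] W. Pan et al., Phys. Rev. Lett. 90 (2003) 016801.

[18] F. D. M. Haldane, Phys. Rev. Lett. 74 (1995) 2090; H.-C. Kao, C.-H. Chang and X.-G. Wen, cond-mat/9903275.

[19] R. Ma and Y.-C. He, arXiv:2003.05954.

**TABLE 1: families around $\lambda=1/2$, with $G(z)=z/(2z+1)$**

| $n$ | −3 | −2 | −1 | 0 | 1 | 2 | 3 |
|---|---|---|---|---|---|---|---|
| $x=0$ | 3/5 | 2/3 | 1 | 0 | 1/3 | 2/5 | 3/7 |
| $x=1/3$ | 8/13 | 5/7 | 2 | 1/5 | 4/11 | 7/17 | 10/23 |
| $x=2/3$ | 7/11 | 4/5 | −1 | 2/7 | 5/13 | 8/19 | 11/25 |

**TABLE 2: transitions between hierarchy states**

| $\nu$ | $\nu'$ | $D$ | $c'-c$ | $s$ | $N$ | $d$ |
|---|---|---|---|---|---|---|
| 0 | 1/3 | 1 | 1 | 0 | 1 | 1 |
| 0 | 9/11 | 9 | 1 | 0 | 1 | 1 |
| 1/7 | 2/5 | 9 | 1 | 0 | 1 | 1 |
| 0 | 25/27 | 25 | 1 | 0 | 1 | 1 |
| 0 | 2/3, 2/7 | 2 | 0 | −1 | 2 | 2 |
| 0 | 2/5, 2/9 | 2 | 2 | 1 | 2 | 2 |
| 0 | 8/3 | 8 | 2 | 1 | 2 | 4 |
| 0 | 5/7 | 5 | 1 | 0 | 3 | 3 |
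| 1/3 | 2/3 | 3 | −1 | −2 | 3 | 3 |
| 0 | 30/47 | 30 | 0 | −1 | 4 | 4 |
| 2/5 | 7/13 | 9 | −7 | −8 | 9 | 9 |
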